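\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\va}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\cH}{{\cal H}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\fin}{{\rm fin}}
\newcommand{\es}{{\rm es}}
\newcommand{\add}{{\rm add}({\cal N})}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\par\bigskip\centerline{{\bf #1}}\nopagebreak\bigskip}
\newcommand{\st}[2]{\par\medskip{\bf #1.} {\it #2}\par\medskip}
\newcommand{\pf}{\par PROOF. }

\begin{document}

\centerline{{\bf Extreme projectivity over sequence algebras:}}
\centerline{{\bf non-homogeneous and non-essential modules}}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
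\end{center}

{\bf Abstract.} Helemskii described the extremely projective objects among the essential homogeneous modules over a sequence algebra. We remove each of these two assumptions, for normed and for Banach modules.

An arbitrary essential module is extremely projective with respect to homogeneous Banach modules exactly when its unconditional hull has $l_1$-spaces as coordinate subspaces and a unit ball generated by monomials. We also find all extremely projective objects in the category of all homogeneous modules. In the Banach case the non-essential ones have an essential part of codimension one, and their norm obeys an explicit limit formula. When both assumptions are dropped at once, extreme projectivity of explicitly given modules becomes independent of ZFC.

\head{Introduction: statement of the results and comments}

By a theorem of Grothendieck~\cite{gro}, the Banach spaces with the almost isometric lifting property are the spaces $l_1(\Lambda)$. Helemskii~\cite{he} obtained a counterpart of this theorem for modules over algebras of sequences, under two standing assumptions on the module. Our subject is what happens without them. We first fix the terminology, which mostly comes from~\cite{he}.

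Throughout, $A$ is a {\it sequence algebra}: a normed algebra of complex sequences with coordinate-wise operations, in which the finite sequences $c_{00}$ are dense and the unit vectors $\bp^n$ have norm 1. Then $\|a\|_\infty\le\|a\|$ and $A\subseteq c_0$, so we regard $A_+:=A+\C1$ as a subalgebra of $c$. A {\it module} is a normed $A$-module with $\|a\cdot x\|\le\|a\|\|x\|$. For an element $x$ of a module $X$ we put
$$
x_n:=\bp^n\cdot x,\qquad X_n:=\bp^n\cdot X,\qquad |x|:=(\|x_1\|,\|x_2\|,\dots).
$$
The algebraic sum of the $X_n$ is denoted by $X_\fin$, and its closure by $X_\es$. The module is {\it essential} if $X=X_\es$, of {\it finite type} if $|x|\in c_{00}$ for all $x$, and {\it homogeneous} if $|x|\le|y|$ implies $\|x\|\le\|y\|$. We write $l_1^0(\Lambda)$ for the space of finitely supported vectors in $l_1(\Lambda)$.

A {\it coisometry} maps the open unit ball onto the open unit ball. Let ${\cal K}$ be a class of modules. A module $P$, which need not belong to ${\cal K}$, is {\it extremely projective with respect to} ${\cal K}$ if the following holds. Given a coisometric morphism $\tau:Y\to X$ in ${\cal K}$, a bounded morphism $\va:P\to X$ and $\e>0$, there is a morphism $\psi:P\to Y$ with $\tau\psi=\va$ and $\|\psi\|<\|\va\|+\e$. For spaces instead of modules we speak of extreme projectivity in {\bf Nor} or in {\bf Ban}. In these terms, Grothendieck's theorem says that a Banach space is extremely projective in {\bf Ban} if and only if it is isometric to some $l_1(\Lambda)$.

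Let $\cG$ be the category of all homogeneous modules and $\cH$ that of the essential ones. Let $\ov\cG$ and $\ov\cH$ be their subcategories of Banach modules. The main results of~\cite{he} are these.

\st{Helemskii's Theorems}{A module $P\in\cH$ is extremely projective with respect to $\cH$ if and only if it is of finite type and all $P_n$ are extremely projective in {\bf Nor}. A module $P\in\ov\cH$ is extremely projective with respect to $\ov\cH$ if and only if each $P_n$ is isometric to some $l_1(\Lambda_n)$.}

Later work described the metrically and the topologically projective normed spaces \cite{he2,gb}. It also studied projectivity with respect to all Banach modules~\cite{nem} and within a category of $L_p$-modules~\cite{nem2}. The parallel theory of flatness, where $l_\infty$ appears as a non-essential counterexample, is in~\cite{he1}. We know of no earlier classification that dispenses with either assumption in Helemskii's Theorems.

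\medskip
We begin by dropping homogeneity.

\medskip
{\bf Definition I.} Let $P$ be essential. Its {\it unconditional hull} $\widetilde P$ is the completion of $P_\fin$ in the norm $\inf\sum_k\|a^k\|_\infty\|x^k\|$. The infimum is over all finite representations $x=\sum_ka^k\cdot x^k$ with $a^k\in c_{00}$ and $x^k\in P$.

\medskip
This norm lies between $\max_n\|x_n\|$ and $\|x\|$. Hence $\widetilde P_n$ is the completion of $P_n$, and the identity map of $P_\fin$ extends to a contractive morphism $j:P\to\widetilde P$. The module $\widetilde P$ is {\it unconditional}, by which we mean that it is an essential Banach module on which $l_\infty$ acts contractively, coordinate by coordinate. If $P$ is homogeneous, or if $A=c_0$, then $\widetilde P$ is just the completion of $P$.

\medskip
{\bf Definition II.} Let $Q$ be an unconditional module with each $Q_n$ isometric to some $l_1(\Lambda_n)$. A {\it monomial} is an element of $Q_\fin$ each of whose coordinates is a multiple of a unit basis vector. We call $Q$ {\it monomial} if its unit ball is the closed convex hull of the monomials lying in it.

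\st{Theorem I}{For an arbitrary essential module $P$ the following are equivalent:

(a) $P$ is extremely projective with respect to $\ov\cG$;

(b) $P$ is extremely projective with respect to $\ov\cH$;

(c) $P$ is extremely projective with respect to the $l_1$-sums of sequences of Banach spaces;

(d) $\widetilde P$ is monomial.}

\st{Theorem II}{An arbitrary essential module $P$ is extremely projective with respect to $\cH$, or equivalently to $\cG$, if and only if

(i) all $P_n$ are extremely projective in {\bf Nor};

(ii) $P$ is of finite type;

(iii) $\widetilde P$ is monomial.}

In a homogeneous module with coordinate subspaces $l_1(\Lambda_n)$, every finite sum $x$ of coordinates lies in the closed convex hull of the monomials $z$ with $|z|=|x|$. So Theorems I and II contain Helemskii's Theorems.

In general the coordinate subspaces no longer decide the matter. Take $P=P_1\oplus P_2=\C^2\oplus\C$ with
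$$
\|(v,t)\|=\max\{\|v\|_1,\ \|v\|_2+|t|\}.
$$
It satisfies (i) and (ii). It is not monomial, because all monomials in its unit ball satisfy $\|v\|_1+|t|\le1$.

\medskip
Next we drop essentiality. The essential projective objects of $\ov\cG$ and $\cG$ are covered by Theorems I and II. The following two theorems supply all the others.

\st{Theorem III}{A non-essential $P\in\ov\cG$ is extremely projective with respect to $\ov\cG$ if and only if

(i) each $P_n$ is isometric to some $l_1(\Lambda_n)$, and $\dim P_n=1$ for all large $n$;

(ii) $P=P_\es\oplus\C u$ for some $u$ such that $\|u\|=\lim_n\|u_n\|=1$ and, for all $z\in P_\fin$,
$$
\lim_{m\to\infty}\|z+u_m\|=1+\min\{\|z-z'\|:\ z'\in P_\fin,\ |z'|\le|u|\}.
$$}

For example, $c$ has this property, while $l_\infty$ and the module of convergent sequences in $l_1^2$ do not. The module $\C\oplus_pc$, with $\C$ as its first coordinate subspace, has it exactly for $p=1$ and $p=\infty$.

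\st{Theorem IV}{A non-essential $P\in\cG$ is extremely projective with respect to $\cG$ if and only if

(i) all $P_n$ are extremely projective in {\bf Nor};

(ii) $P$ is projective, in the algebraic sense, over the ring $A_+$;

(iii) the completion of $P$ is homogeneous and satisfies the conditions of Theorem III.}

One would now like a criterion with no assumption on $P$ at all. We do not give one. Instead we show that, for each of the four categories, this problem is no longer decided by the usual axioms of set theory. We use two families of modules.

Let $\Gamma$ be a set and $s\in[0,1]^\N$. Let $F(\Gamma,s)$ be the free $A_+$-module with basis $e_\gamma$, $\gamma\in\Gamma$, viewed as a module of $l_1^0(\Gamma)$-valued sequences. Its norm is the gauge of the convex hull of
$$
\{ae_\gamma:\ \|a\|_\infty\le1,\ \gamma\in\Gamma\}\ \cup\ \{x:\ \|x_n\|_1\le s_n\mbox{ for all }n\}.
$$
For $s=1$ this is simply $\sup_n\|x_n\|_1$. Split the even numbers into consecutive blocks $I_k$ of $4^k$ elements. Put $\sigma_n:=2^{-k}$ for $n\in I_k$, and $\sigma_n:=0$ for odd $n$.

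Next, fix a sequence of regular expander graphs $G_n$ of constant degree, with vertex sets $\Lambda_n$ whose sizes tend to infinity. A {\it selector} is a sequence $(e_{\nu_n}-e_{\mu_n})_n$, where $\nu_n\mu_n$ is an edge of $G_n$. For a set $\Sigma$ of selectors, let $R(\Sigma)$ be the closed span of $\Sigma$ and the finite sequences in the $l_\infty$-sum of the spaces $l_1(\Lambda_n)$.

As usual, $\add$ is the least number of Lebesgue null sets whose union is not null.

\st{Theorem V}{(i) $F(\Gamma,1)$ is extremely projective with respect to $\cH$ if and only if ${\rm card}\,\Gamma<\add$.

(ii) $F(\Gamma,\sigma)$ is extremely projective with respect to both $\cG$ and $\ov\cG$ if ${\rm card}\,\Gamma<\add$, and with respect to neither if ${\rm card}\,\Gamma\ge2^{\aleph_0}$.

(iii) $R(\Sigma)$ is extremely projective with respect to $\ov\cH$ if ${\rm card}\,\Sigma<\add$, but not if $\Sigma$ consists of all $2^{\aleph_0}$ selectors.}

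The Continuum Hypothesis gives $\aleph_1=\add=2^{\aleph_0}$, while Martin's Axiom with $2^{\aleph_0}>\aleph_1$ gives $\aleph_1<\add$; see~\cite{bj}. So ZFC, if consistent, does not decide whether $F(\omega_1,1)$ and $F(\omega_1,\sigma)$ have the stated properties. Nor does it decide whether all $R(\Sigma)$ with ${\rm card}\,\Sigma=\aleph_1$ do. For phenomena of this kind in pure algebra see~\cite{sh,tr}.

\medskip
The sufficiency proof in Theorem I is the argument of \cite[Thm.~3.1]{he}, and Proposition 3.1 below adapts the idea of \cite[Props.~3.2, 3.3]{he}. The new ingredients are a rigidity property of concave families of $l_1$-norms (Section 2), the test coisometries of Section 4, and the link with Bartoszy\'nski's theorem (Section 5).

\head{1. Preparatory observations}

Put $\bP^N:=\sum_{n\le N}\bp^n$ and $\bQ^N:=1-\bP^N$. A morphism $\va$ restricts to operators $\va_n$ between coordinate subspaces, and $\va(x)_n=\va_n(x_n)$. An element of a homogeneous module is determined by its coordinates.

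Our test modules will consist of vector-valued sequences, with a norm that is a monotone function of $|x|$. They are therefore homogeneous. For an infinite $S\subseteq\N$, the module $c(S)$ of convergent sequences indexed by $S$ has zero coordinate subspaces outside $S$.

To work with completions we need a weaker form of homogeneity. Call $Y$ {\it locally homogeneous} if $\|y'\|\le\|y\|$ whenever $|y'|\le|y|$ and $y-y'\in Y_\fin$. Let $\cL$ be the category of locally homogeneous Banach modules. It contains $\ov\cG$.

\st{Proposition 1.1}{Let $Y$ be locally homogeneous. Then $\|a\cdot y\|\le\|a\|_\infty\|y\|$ for $a\in A_+$, and the completion $\ov Y$ belongs to $\cL$. In particular, $c$ acts contractively on every module in $\cL$.}

\pf Let $a$ be unimodular and eventually equal to $\lambda$. Comparing $a\cdot y$ with $\lambda y$ gives the inequality. It extends to $c_{00}+\C1$ by convexity, and to $A_+$ by density.

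For the second claim it is enough to change one coordinate. Let $y\in\ov Y$ and $v\in\ov Y_n$, with $\|v\|\le\|y_n\|$. Choose $y^k\in Y$ and $v^k\in Y_n$ tending to $y$ and $v$, with $\|v^k\|\le\|y^k_n\|$. Then pass to the limit in $\|y^k-y^k_n+v^k\|\le\|y^k\|$. $\Box$

\medskip
In particular, $\bP^N\cdot y\to y$ for $y\in Y_\es$. Put $M_Y:=\{n:Y_n\ne0\}$. The formula $f_Y(|y|):=\|y\|$, $y\in Y_\fin$, defines a function on the finite non-negative sequences supported in $M_Y$. It is monotone, subadditive and positively homogeneous \cite[Prop.~1.8]{he}. We extend it to all non-negative sequences supported in $M_Y$ by
$$
f_Y(\xi):=\sup_Nf_Y(\bP^N\xi)\in[0,\infty].
$$
The extension is countably subadditive. We have $f_Y(|y|)\le\|y\|$, with equality on $Y_\es$.

Let $\tau:Y\to X$ be a coisometric morphism. Since $|\tau(y)|\le|y|$,
$$
f_Y(|x|)\le\|x\|\qquad(x\in X).\eqno(1)
$$
For $\de>0$, every $v\in X_n$ has a preimage in $Y_n$ of norm at most $(1+\de)\|v\|$. We call it a {\it $\de$-lift} of $v$. Suppose that $Y$ is complete and $\va_n:l_1(\Lambda_n)\to X_n$ is bounded. Sending each basis vector $e_\nu$ to a $\de$-lift of $\va_n(e_\nu)$ defines a lifting of $\va_n$, which we call a {\it standard $\de$-lifting}.

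\st{Proposition 1.2}{Let $P$ be essential and $X\in\cL$. Then composition with $j$ is an isometric bijection between the bounded morphisms $\widetilde P\to X$ and the bounded morphisms $P\to X$. Hence $P$ and $\widetilde P$ are extremely projective with respect to the same subcategories of $\cL$.}

\pf For $\va:P\to X$, Proposition 1.1 gives
$$
\Big\|\va\Big(\sum a^k\cdot x^k\Big)\Big\|\le\|\va\|\sum\|a^k\|_\infty\|x^k\|.
$$
So $\va|_{P_\fin}$ extends to $\widetilde P$ with norm at most $\|\va\|$. The claim follows, because $j$ is contractive and $P_\fin$ is dense in both modules. $\Box$

\st{Proposition 1.3}{A monomial module $Q$ is extremely projective with respect to $\cL$. More precisely, standard $\de$-liftings $\psi_n$ of the $\va_n$ combine to a lifting of $\va$ of norm at most $(1+\de)\|\va\|$.}

\pf Put $\psi(x):=\sum_n\psi_n(x_n)$ on $Q_\fin$. For a monomial $z$ we have $|\psi(z)|\le(1+\de)|\va(z)|$. By (1), $\|\psi(z)\|\le(1+\de)\|\va\|\|z\|$.

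The operator $x\mapsto\psi(\bP^N\cdot x)$ is bounded on $Q$, so its norm can be computed on the monomials of the unit ball. Hence this norm is at most $(1+\de)\|\va\|$ for every $N$. Now extend $\psi$ by continuity. $\Box$

\medskip
Recall that the extension $\ov\tau:\ov Y\to\ov X$ of a coisometry to the completions is a coisometry.

\st{Proposition 1.4}{Let $\tau:Y\to X$ be a coisometry of normed spaces.

(i) Every $y\in\ov Y$ with $\ov\tau(y)\in X$ is a limit of elements of $Y$ having the same image.

(ii) Let $E$ be extremely projective in {\bf Nor}. Every bounded lifting $\ov\psi:E\to\ov Y$ of an operator $\va:E\to X$ is a norm limit of liftings with values in $Y$.}

\pf (i) Take $y'\in Y$ close to $y$, and add to it a small preimage in $Y$ of $\ov\tau(y)-\tau(y')$.

(ii) Take a coisometry $\pi:l_1^0(\Gamma)\to E$. It has a bounded right inverse $\rho$. By (i) we can define $\theta:l_1^0(\Gamma)\to Y$ on the basis so that $\tau\theta=\va\pi$ and $\|\theta-\ov\psi\pi\|\le\de$. Then $\theta\rho$ lifts $\va$, and $\|\theta\rho-\ov\psi\|\le\de\|\rho\|$. $\Box$

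\head{2. On concave families of $l_1$-norms}

By an {\it $l_1$-norm} on a linear space we mean a norm that makes it isometric to some $l_1(\Lambda)$. Its {\it axes} are the complex lines through the extreme points of the unit ball, that is, the coordinate lines. Their union, always taken to include 0, is closed.

\st{Proposition 2.1}{Let $\|\cdot\|_t$, $0\le t\le b$, be $l_1$-norms on a space $V$. Suppose that $t\mapsto\|v\|_t$ is concave for each $v$, and that for some constant $L$
$$
\|v\|_t\le\|v\|_s\le(1+L(t-s))\|v\|_t\qquad(s\le t).
$$
Then $\|\cdot\|_0$ and $\|\cdot\|_b$ have the same axes.}

\pf Fix $k\in\N$ and put $N_i:=\|\cdot\|_{ib/k}$. Let $e_0$ lie on an axis of $N_0$, with $N_0(e_0)=1$. We construct non-zero vectors $e_i$ on axes of $N_i$, for $i\le k$.

Given $e_i$, let $g$ be the coordinate functional of its axis, normalized by $g(e_i)=1$. Thus
$$
N_i(v)=|g(v)|N_i(e_i)+N_i(v-g(v)e_i)\qquad(v\in V).
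$$
Expand $e_i=\sum_\mu v_\mu$ along the axes of $N_{i+1}$. Then $\sum_\mu N_{i+1}(v_\mu)=N_{i+1}(e_i)$ and $\sum_\mu|g(v_\mu)|\ge1$. So some $\mu$ satisfies $g(v_\mu)\ne0$ and $N_{i+1}(v_\mu)\le|g(v_\mu)|N_{i+1}(e_i)$. Put $e_{i+1}:=v_\mu/g(v_\mu)$ and $d_i:=N_i(e_{i+1}-e_i)$. We obtain
$$
N_{i+1}(e_{i+1})\le N_{i+1}(e_i),\qquad N_i(e_{i+1})=N_i(e_i)+d_i.\eqno(2)
$$

Consider the non-negative numbers
$$
\alpha_i:=N_i(e_i)-N_{i+1}(e_i),\qquad\beta_i:=N_{i-1}(e_i)-N_i(e_i).
$$
By (2), $\beta_{i+1}\ge\alpha_i+d_i$. By concavity, $\alpha_i\ge\beta_i$ for $0<i<k$. Hence $\sum_{i<k}d_i\le\beta_k$. Again by (2), $N_i(e_i)$ does not increase with $i$. Therefore
$$
\|e_k-e_0\|_b\le\sum_{i<k}d_i\le\beta_k\le\frac{Lb}{k}N_k(e_k)\le\frac{Lb}{k}.
$$
Since $k$ is arbitrary, $e_0$ lies on an axis of $\|\cdot\|_b$. Finally, the axes of $\|\cdot\|_0$ span a dense subspace, so $\|\cdot\|_b$ has no other axes. $\Box$

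\medskip
Such families arise from modules as follows. Let $Q$ be unconditional, and fix $n$. Take $F\in Q^*$ such that
$$
q(x):=\sum_{m\ne n}|F(x_m)|\le\|x\|\qquad(x\in Q).
$$
For $0\le t\le1$, let $\|\cdot\|_t$ be the largest seminorm on $Q_n$ with
$$
\|x_n\|_t+tq(x)\le\|x\|\qquad(x\in Q).\eqno(3)
$$
Clearly $(1-t)\|v\|\le\|v\|_t\le\|v\|$, and $\|v\|_t$ does not increase with $t$. Taking convex combinations of the inequalities (3) shows that $\|v\|_t$ is concave in $t$. Since $\|v\|_1\ge0$, concavity gives
$$
\|v\|_t\le\|v\|_s\le\frac{1-s}{1-t}\|v\|_t\qquad(s\le t<1).\eqno(4)
$$

\st{Proposition 2.2}{Let $Q$ be extremely projective with respect to the $l_1$-sums of sequences of Banach spaces. Then all $\|\cdot\|_t$, $0\le t<1$, are $l_1$-norms with the same axes. In particular, $Q_n$ is isometric to some $l_1(\Lambda_n)$.}

\pf Let $X$ be the $l_1$-sum of $X_n:=(Q_n,\|\cdot\|_t)$ and the spaces $X_m:=\C$, $m\ne n$. Take a coisometry $\pi:l_1(\Gamma)\to X_n$. Let $Y$ be the same sum with $l_1(\Gamma)$ in place of $X_n$, and let $\tau:Y\to X$ be the coisometry induced by $\pi$.

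Define $\va:Q\to X$ by $\va(x)_n:=x_n$ and $\va(x)_m:=tF(x_m)$ for $m\ne n$. It is contractive by (3). If $\psi$ is a lifting of norm at most $1+\e$, then $\psi_n$ is a right inverse to $\pi$, and
$$
\|\psi_n(x_n)\|+tq(x)\le(1+\e)\|x\|.
$$
By maximality and (4),
$$
\|\psi_n(v)\|\le(1+\e)\|v\|_{t/(1+\e)}\le\Big(1+\frac{\e}{1-t}\Big)\|v\|_t.
$$
So $\pi$ has right inverses of norm arbitrarily close to 1. Hence $X_n$ is extremely projective in {\bf Ban}, and $\|\cdot\|_t$ is an $l_1$-norm by Grothendieck's theorem. By (4), Proposition 2.1 applies on every $[0,b]$ with $b<1$. For the last assertion take $F=0$ and $t=0$. $\Box$

\head{3. The proof of Theorems I and II}

We shall twice use the following elementary fact: a strongly exposed point of the closed convex hull of a set belongs to the closure of that set.

\medskip
{\bf The proof of Theorem I.} Propositions 1.2 and 1.3 give (d)$\Rightarrow$(a), and (a)$\Rightarrow$(b)$\Rightarrow$(c) is trivial. Assume (c). By Proposition 1.2, the module $Q:=\widetilde P$ satisfies the hypothesis of Proposition 2.2.

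Let $B$ be the closed unit ball of $Q$. Let $C_n$ be the set of those $x\in B$ for which $x_n$ lies on an axis of $Q_n$. This set is closed and balanced. We first show that
$$
B=\ov{\rm conv}\,C_n\quad\mbox{for every }n.\eqno(5)
$$
By the bipolar theorem it suffices to take $F\in Q^*$ with $|F|\le1$ on $C_n$ and to prove $\|F\|\le1$. Define $q$ as in Section 2. Since $Q$ is unconditional, we have $q(x)\le\|x\|$ for all $x$, and
$$
|F(x_n)|+q(x)\le\|x\|\quad\mbox{whenever $x_n$ lies on an axis.}\eqno(6)
$$

Fix $t<1$. A seminorm satisfies (3) exactly when it is at most 1 on the balanced set
$$
D:=\{x_n/(1-tq(x)):\ x\in B\}.
$$
So the unit ball of $\|\cdot\|_t$ is $\ov{\rm conv}\,D$. Let $e$ be an extreme point of this ball. Since $\|\cdot\|_t$ is an $l_1$-norm, $e$ is strongly exposed, and so $e\in\ov D$. Thus there are $x^k\in B$ with $\|x^k_n-r_ke\|\to0$, where $r_k:=1-tq(x^k)\ge1-t$.

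By Proposition 2.2, $e$ lies on an axis of the original norm of $Q_n$. So (6) applies to $x^k-x^k_n+r_ke$ and gives
$$
r_k|F(e)|\le1-q(x^k)+o(1)\le r_k+o(1).
$$
Hence $|F(e)|\le1$. As $e$ was arbitrary, $|F(v)|\le\|v\|_t$ on $Q_n$. Now (3) yields $|F(x_n)|+tq(x)\le\|x\|$. Letting $t\to1$, we get $\|F\|\le1$. This proves (5).

Fix $N$. The space $\bP^N\cdot Q$ is isomorphic to an $l_1(\Lambda)$, so it has the Radon--Nikod\'ym property. By Phelps' theorem~\cite{ph}, its unit ball $\bP^N\cdot B$ is the closed convex hull of its strongly exposed points. By (5), this ball is also the closed convex hull of $\bP^N\cdot C_n\subseteq C_n$, for each $n$. So every strongly exposed point lies in all the $C_n$, that is, it is a monomial. Since the union of the sets $\bP^N\cdot B$ is dense in $B$, we obtain (d). $\Box$

\st{Proposition 3.1}{Let $P$ be a module with $|x|\in c_0$ for all $x\in P$, for instance an essential one. Suppose that bounded morphisms from $P$ have bounded liftings across all coisometries in $\cH$. Then $P$ is of finite type.}

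\pf Consider the $c_0$-sum of copies of $\C\oplus_\infty l_1^0(c_0)$, where the inner $c_0$ serves as an index set. Let $Y$ be its submodule generated algebraically by the finite sequences and the elements
$$
y^v:=(v_n,\ |v_n|^{1/2}e_v)_n,\qquad v\in c_0.
$$
Then $Y\in\cH$. Taking first components defines a morphism $\tau:Y\to c_0$. It is coisometric, because finitely many second components of $y^v$ may be replaced by 0.

Each $y\in Y$ eventually coincides with a finite sum $\sum_ia^i\cdot y^{v^i}$, where $a^i\in A_+$ and the $v^i$ are distinct. So for large $n$
$$
|\tau(y)_n|\le\zeta_n\|y_n\|,\qquad\mbox{where }\ \zeta_n:=\max_i|v^i_n|^{1/2}\to0.
$$

Given $x\in P$, choose contractive functionals $\va_n$ on $P_n$ with $\va_n(x_n)=\|x_n\|$. They define a contractive morphism $\va:P\to c_0$. Let $\psi$ be a bounded lifting, and take $y:=\psi(x)$. Then $\|x_n\|\le\zeta_n\|\psi\|\|x_n\|$ for large $n$. So $x_n=0$ eventually. $\Box$

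\medskip
{\bf The proof of Theorem II.} Let $P$ be extremely projective with respect to $\cH$. Testing on modules concentrated in one coordinate gives (i); see \cite[Prop.~1.4]{he}. Proposition 3.1 gives (ii), and Theorem I gives (iii).

Conversely, assume (i)--(iii). Take a coisometry $\tau:Y\to X$ in $\cG$, a bounded morphism $\va:P\to X$ and $\de>0$. By Propositions 1.1--1.3, $\va$ has a lifting $\ov\psi:P\to\ov Y$ across $\ov\tau$ of norm less than $\|\va\|+\de$. Its range lies in $\ov Y_\es$. So $\ov\psi(x)=\sum_n\ov\psi_n(x_n)$, and this sum is finite by (ii).

By Proposition 1.4(ii) there are liftings $\psi_n:P_n\to Y_n$ of $\va_n$ with $\|\psi_n-\ov\psi_n\|\le2^{-n}\de$. Then $\psi(x):=\sum_n\psi_n(x_n)$ is a lifting of $\va$ with values in $Y$, and $\|\psi\|<\|\va\|+2\de$. $\Box$

\head{4. The proof of Theorems III and IV}

In the next three propositions $P\in\cG$ is extremely projective with respect to $\ov\cG$, and $f:=f_P$. Completeness of $P$ is not assumed.

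Each proof uses a contractive morphism $\va:P\to X$ and a closed submodule $Y$ of a product with first factor $X$. The coisometry $\tau$ is always the projection onto $X$, and $\psi$ denotes a lifting of norm at most $1+\e$. The subspaces $Y$ are defined by conditions at infinity. They are submodules because $A\subseteq c_0$ and $A\cdot X\subseteq X_\es$.

\st{Proposition 4.1}{For every $x\in P$ the limit $\ell(x):=\lim_n\|x_n\|$ exists and equals $\lim_Nf(\bQ^N|x|)$.}

\pf Let $S\subseteq\N$ be infinite. Let $X$ be the module of all $v\in\prod_{n\notin S}\ov{P_n}$ with $\|v\|:=f(|v|)<\infty$. It is complete, since $f$ is countably subadditive. Put $\va(x):=(x_n)_{n\notin S}$. For a contractive functional $\chi$ on $X$ vanishing on $X_\es$, put
$$
Y:=\{(v,b)\in X\oplus_\infty c(S):\ \lim b=\chi(v)\}.
$$
Constant sequences $b$ show that $\tau$ is coisometric. The lifting gives
$$
|\chi(\va(x))|=\lim_{n\in S}|\psi_n(x_n)|\le(1+\e)\liminf_{n\in S}\|x_n\|.
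$$
By the Hahn--Banach theorem,
$$
\lim_Nf(\bQ^N1_{\N\setminus S}|x|)={\rm dist}(\va(x),X_\es)\le\liminf_{n\in S}\|x_n\|.
$$
Now choose disjoint infinite sets $S_1,\dots,S_k$ along which $\|x_n\|$ tends to its lower limit. Since $\sum_i1_{\N\setminus S_i}\ge k-1$, we obtain
$$
\limsup_n\|x_n\|\le\lim_Nf(\bQ^N|x|)\le\frac k{k-1}\liminf_n\|x_n\|.
$$
Let $k\to\infty$. $\Box$

\medskip
Thus $\ell$ is a seminorm. In the next two propositions we suppose that $\ell\ne0$, and we fix $x^0$ with $\ell(x^0)=1$. Then $M_P$ is cofinite, and Proposition 4.1 applied to $x^0$ gives
$$
\lim_Nf(\bQ^N)=1.\eqno(7)
$$

\st{Proposition 4.2}{We have $\dim(P/\ker\ell)=1$, and $\dim P_n=1$ for all large $n$.}

\pf Give $V:=P/\ker\ell$ the norm $\ell$, and suppose that $\dim V\ge2$. In a two-dimensional subspace of $V^*$ choose a smooth point $\chi_1$ of the unit sphere. In the same subspace choose a unit vector $\chi_2$ annihilated by the unique norming functional of $\chi_1$. Then $r:=\max_{|\theta|=1}\|\chi_1+\theta\chi_2\|<2$. After dividing both functionals by $r$ we have
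$$
|\chi_1|+|\chi_2|\le\ell,\qquad\|\chi_1\|+\|\chi_2\|>1.
$$

Take disjoint infinite sets $S_0,S_1,S_2$. Put $\va(x):=(x_n)_{n\in S_0}$, and let $X$ be the closure of $\va(P)$ in the $l_\infty$-sum of the $\ov{P_n}$, $n\in S_0$. Since $\ell(x)\le\|\va(x)\|$, the $\chi_i$ induce functionals on $X$ with $|\chi_1(v)|+|\chi_2(v)|\le\|v\|$. So $\tau$ is coisometric for
$$
Y:=\{(v,b,b')\in X\oplus_\infty(c(S_1)\oplus_1c(S_2)):\ \lim b=\chi_1(v),\ \lim b'=\chi_2(v)\}.
$$
We have $\chi_i(x)=\lim_{n\in S_i}\psi_n(x_n)$, and hence $\liminf_{n\in S_i}\|\psi_n\|\ge\|\chi_i\|$. On the other hand, for large $m\in S_1$ and $n\in S_2$,
$$
\|\psi_m\|+\|\psi_n\|\le(1+\e)f(\bp^m+\bp^n).\eqno(8)
$$
For small $\e$ this contradicts (7). So $\dim V=1$, and there is a functional $\chi$ with $\|x_n-\chi(x)x^0_n\|\to0$ for all $x\in P$.

Now suppose that $\dim P_n\ge2$ for infinitely many $n$. Choose disjoint infinite sets $S_0,S_1,S_2$ of such $n$. Choose functionals $\va_n$ on $P_n$ of norm 1, with $\va_n(x^0_n)=\|x^0_n\|$ for $n\in S_0$ and $\va_n(x^0_n)=0$ for $n\in S_2$. They define a contractive morphism $\va:P\to X:=c(S_0)\oplus_\infty c_0(S_2)$. Put
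$$
Y:=\{(v,b)\in X\times c(S_1):\ \lim b=\lim\nolimits_{S_0}v\},
$$
$$
\|(v,b)\|:=\max\big\{\|v\|,\ \sup\{|b_m|+|v_n|:\ m\in S_1,\ n\in S_2,\ m<n\}\big\}.
$$
To see that $\tau$ is coisometric, take $b$ equal to 0 up to a large index and constant afterwards. We have $\psi_m(x^0_m)\to1$ along $S_1$, and $\|\psi_n\|=1$ on $S_2$. But (8) holds again when $m<n$, and this contradicts (7). $\Box$

\medskip
Write $\la w,\eta\ra:=\sum_nw_n\eta_n$. Let $W$ be the convex set of finite non-negative sequences $w$, supported in $M_P$, such that $\la w,|x|\ra\le\|x\|$ for all $x\in P$. It contains 0 and all $\bp^n$ with $n\in M_P$. By finite-dimensional duality, for every finite $\eta\ge0$ supported in $M_P$ there is $w\in W$, supported where $\eta\ne0$, with $\la w,\eta\ra=f(\eta)$. Put
$$
\kappa(w):=\inf\{\|x\|-\la w,|x|\ra:\ \ell(x)=1\}\qquad(w\in W).
$$
This function is concave and non-negative, and $\la w,|x|\ra+\kappa(w)\ell(x)\le\|x\|$ for all $x$.

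\st{Proposition 4.3}{There is a sequence $0\le\xi\le1$, supported in $M_P$ and tending to 1, such that $\kappa(w)=1-\la w,\xi\ra$ on $W$. Moreover, for every finite $\eta\ge0$ supported in $M_P$,
$$
\liminf_mf(\eta+\bp^m)\ge1+f((\eta-\xi)_+).\eqno(9)
$$}

\pf Take $w,w'\in W$, and put $\bar w:=(w+w')/2$. Choose $N$ so that $w_n=w'_n=0$, $\dim P_n=1$ and $x^0_n\ne0$ for all $n>N$. Take disjoint infinite sets $S_0,S_1,S_2$ of integers greater than $N$. Put
$$
X:=\ov{P_1}\times\dots\times\ov{P_N}\times c(S_0),
$$
$$
Y:=\{(v,b,b')\in X\times c(S_1)\times c(S_2):\ \lim b+\lim b'=2\kappa(\bar w)\lim v\},
$$
$$
\|(v,b,b')\|:=\max\{\sup\nolimits_n\|v_n\|,\ \la w,|v|\ra+\|b\|_\infty,\ \la w',|v|\ra+\|b'\|_\infty\}.
$$
Give $X$ the quotient norm. It suffices to minimize over constant $b$ and $b'$, and we find
$$
\|v\|=\max\{\sup\nolimits_n\|v_n\|,\ \la w,|v|\ra,\ \la w',|v|\ra,\ \la\bar w,|v|\ra+\kappa(\bar w)|\lim v|\}.
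$$
So $X\in\ov\cG$. For $n\le N$ let $\va_n$ be the inclusion. For $n\in S_0$ let it be the functional with $\va_n(x_n^0)=\|x^0_n\|$. Then $\lim\va(x)=\chi(x)$ and $|\chi|=\ell$, so $\va$ is contractive.

Since $\psi(x^0)\in Y$ and $\dim P_m=1$ for $m>N$, the norms $\|\psi_m\|$ converge along $S_1$ and along $S_2$. Their limits $\beta,\beta'$ satisfy $\beta+\beta'\ge2\kappa(\bar w)$. Also
$$
\la w,|x|\ra+\|\psi_m\|\|x_m\|\le(1+\e)\|x\|\qquad(m\in S_1,\ x\in P),\eqno(10)
$$
and likewise for $w'$ and $S_2$. Let $m\to\infty$. For any $x,x'$ with $\ell(x)=\ell(x')=1$ we get
$$
2\kappa(\bar w)\le(1+\e)(\|x\|+\|x'\|)-\la w,|x|\ra-\la w',|x'|\ra.
$$
Hence $2\kappa(\bar w)\le\kappa(w)+\kappa(w')$. Being concave, $\kappa$ is therefore affine on $W$.

Now take $w'=w$. Then one of $\beta,\beta'$ is at least $\kappa(w)$, and the sets $S_i$ can be placed inside any prescribed infinite set. So (10) shows that for every $\e>0$, all but finitely many $m$ satisfy
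$$
\la w,|x|\ra+\kappa(w)\|x_m\|\le(1+2\e)\|x\|\quad\mbox{for all }x\in P.\eqno(11)
$$
With $w=0$ and $x\in P_m$ this gives $\kappa(0)\le1$, while $\kappa(0)\ge1$ is obvious. Thus $\kappa(w)=1-\la w,\xi\ra$, where $\xi_n:=1-\kappa(\bp^n)\in[0,1]$ for $n\in M_P$.

By (11), the left side of (9) is at least $1+\la w,\eta-\xi\ra$ for every $w\in W$. Choosing $w$ for the sequence $(\eta-\xi)_+$ by duality, as above, we get (9). Finally, (9) with $\eta=\bp^n$ gives $2-\xi_n\le f(\bQ^{n-1})$ for large $n$. So $\xi_n\to1$ by (7). $\Box$

\medskip
Note that the minimum in Theorem III(ii) equals $f((|z|-|u|)_+)$.

\medskip
{\bf The proof of the `only if' part of Theorem III.} Now $P$ is complete. If $\ell(x)=0$, then $\bP^N\cdot x$ is a Cauchy sequence by Proposition 4.1, and its limit has the same coordinates as $x$. Hence $\ker\ell=P_\es$, and so $\ell\ne0$. Condition (i) follows from \cite[Prop.~1.4]{he}, Grothendieck's theorem and Proposition 4.2.

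Choose $u_n\in P_n$ with $\|u_n\|=\xi_n$, taking a positive multiple of $x^0_n$ for large $n$. Then $\|u_n-x^0_n\|\to0$. By (7), $u:=x^0+\sum_n(u_n-x^0_n)$ exists in $P$. We have $|u|=\xi$ and $P=P_\es\oplus\C u$.

We claim that $\|u\|\le1$. Take $F\in P^*$ of norm 1, and put
$$
w_n:=\|F|_{P_n}\|,\qquad r:=\limsup_L|F(\bQ^L\cdot u)|.
$$
Let $x\in P$, and let $z\in\bP^N\cdot P$ satisfy $|z|\le|x|$. If $t\in\C$ is 0 or satisfies $|t|<\ell(x)$, then $|z+t\bQ^L\cdot u|\le|x|$ for large $L$. Applying $F$ and optimizing over $z$ and $t$, we get
$$
\la\bP^Nw,|x|\ra+r\ell(x)\le\|x\|.
$$
Thus $\bP^Nw\in W$ and $r\le\kappa(\bP^Nw)=1-\la\bP^Nw,\xi\ra$ for every $N$. Consequently $|F(u)|\le\la w,\xi\ra+r\le1$. This proves the claim, and so $\|u\|=1$.

In the limit formula, `$\ge$' follows from (9). For `$\le$', note that $\|z'+u_m\|\le\|u\|=1$ when $z'\in P_\fin$, $|z'|\le|u|$ and $m$ is large. $\Box$

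\medskip
The `if' part is contained in the following statement.

\st{Proposition 4.4}{If $P\in\ov\cG$ satisfies conditions (i) and (ii) of Theorem III, then it is extremely projective with respect to $\cL$.}

\pf Put $\xi:=|u|$ and fix $\de>0$. We first find $N$ such that every $x$ in the unit ball can be written as
$$
x=x'+x'',\qquad x'\in\bP^N\cdot P,\quad|x''|\le t\xi,\quad\|x'\|+t\le1+2\de,\eqno(12)
$$
for some $t\ge0$.

By (ii) and scaling, $f(\eta+t\xi_m\bp^m)\to t+f((\eta-t\xi)_+)$ for all finite $\eta$ and all $t\ge0$. These functions of $(\eta,t)$ are equi-Lipschitz, so the convergence is uniform on bounded finite-dimensional sets. Choose $N_0$ with $\xi_n>1/2$ and $\dim P_n=1$ for $n>N_0$. Take $k\ge2/\de$, and choose $N_0<N_1<\dots<N_k=:N$ so that
$$
t+f((\eta-t\xi)_+)\le f(\eta+t\xi_m\bp^m)+\de
$$
whenever $0\le\eta\le\bP^{N_i}$, $0\le t\le2$ and $m>N_{i+1}$.

For $\|x\|\le1$ put $t_i:=\sup_{n>N_i}\|x_n\|/\xi_n$. These numbers lie in $[0,2]$ and do not increase. So $t_i-t_{i+1}\le\de$ for some $i<k$. Apply the last inequality with $\eta:=\bP^{N_i}|x|$ and $t:=\|x_m\|/\xi_m$, where $m>N_{i+1}$. Its right side is at most $1+\de$, so by continuity
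$$
t_{i+1}+f((\eta-t_{i+1}\xi)_+)\le1+\de.
$$
Since $(|x|-t_i\xi)_+\le(\eta-t_{i+1}\xi)_+$, we obtain (12) with $t:=t_i$. Here $x'_n$ is the non-negative multiple of $x_n$ of norm $(\|x_n\|-t\xi_n)_+$.

Now take a coisometry $\tau:Y\to X$ in $\cL$ and a bounded morphism $\va:P\to X$. Change the first $N$ coordinates of $u$, keeping their norms, so that $\xi_n\|\va_n\|\le(1+\de)\|\va(u_n)\|$ for $n\le N$. We still have $\|u\|=1$. Choose $y\in Y$ with $\tau(y)=\va(u)$ and $\|y\|\le(1+\de)\|\va\|$.

For every $x\in P$ we have $\bQ^N\cdot x=a\bQ^N\cdot u$ for some $a\in c$, whose terms with $n>N$ are uniquely determined. Using standard $\de$-liftings $\psi_n$, define a morphism by
$$
\psi(x):=\sum_{n\le N}\psi_n(x_n)+a\bQ^N\cdot y.
$$
The module $\bP^N\cdot P$ is monomial. So on it $\psi$ has norm at most $(1+\de)\|\va\|$, by Proposition 1.3.

Suppose that $|x|\le\xi$. Then $|a_n|\le1$ for $n>N$, and $\|\psi_n(x_n)\|\le(1+\de)^2\|y_n\|$ for $n\le N$. Put $a_n:=(1+\de)^2$ for $n\le N$. Then $|\psi(x)|\le|a\cdot y|$ and $\psi(x)-a\cdot y\in Y_\fin$. Hence
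$$
\|\psi(x)\|\le\|a\cdot y\|\le(1+\de)^3\|\va\|.
$$
By (12), $\|\psi\|\le(1+2\de)(1+\de)^3\|\va\|$. Finally, $\tau\psi=\va$ on the dense subspace $P_\fin+\C u$, and hence everywhere. $\Box$

\medskip
{\bf The proof of Theorem IV. `Only if' part.} Condition (i) follows from \cite[Prop.~1.4]{he}.

For (ii), let $X$ be $P$ with the norm $\sup_n\|x_n\|$. In the $l_\infty$-sum of the spaces $P_n\oplus_\infty l_1^0(P)$, let $Y$ be the submodule generated by the finite sequences and the elements $y^x:=(x_n,2^{-n}e_x)_n$, $x\in P$. As in Proposition 3.1, taking first components gives a coisometry $Y\to X$. Algebraically,
$$
Y=P_\fin\oplus\bigoplus_{x\in P}A_+y^x.
$$
The second summand is free, and the first is a direct sum of modules of the form $A_+\bp^n$. So $Y$ is projective over $A_+$. The identity map $P\to X$ lifts to $Y$, so $P$ is a direct summand of $Y$.

For (iii), note that $\ell\ne0$, since otherwise Proposition 3.1 would give $P=P_\fin$. So Proposition 4.2 applies. After changing finitely many coordinates of $x^0$, we may assume that $\inf_{n\in M_P}\|x^0_n\|>0$. By homogeneity, the norm of $P$ is then equivalent to $\sup_n\|x_n\|$. Hence $\ov P$ consists of the sequences $x\in\prod_n\ov{P_n}$ such that $\|x_n-\lambda x^0_n\|\to0$ for some $\lambda\in\C$.

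Such an $x$ is a limit of elements $x'\in P_\fin+\C x^0$ with $|x'|\le|x|$, and also of elements with $|x'|\ge|x|$. To obtain them, use $\lambda'x^0$ on a far tail, with $\lambda'$ a slight contraction of $\lambda$ in the first case and a nearby number of larger modulus in the second. So $\ov P$ is homogeneous. It is non-essential and extremely projective with respect to $\ov\cG$, and Theorem III applies.

\medskip
{\bf `If' part.} Take a coisometry $\tau:Y\to X$ in $\cG$, a bounded morphism $\va:P\to X$ and $\de>0$. By Propositions 1.1 and 4.4, $\va$ has a lifting $\ov\psi:P\to\ov Y$ of norm less than $\|\va\|+\de$. It suffices to approximate $\ov\psi$ in norm by liftings with values in $Y$.

Take $v\in P\setminus\ov P_\es$. Choose $N$ so that $\dim P_n=1$ for $n>N$ and $\inf_{n>N}\|v_n\|>0$. On $\bP^N\cdot P$ the required approximation is given by Proposition 1.4(ii).

The complementary summand $P':=\bQ^N\cdot P$ is projective over $A_+$, so it has a dual basis. That is, there are $x^i\in P'$ and morphisms $h_i:P'\to A_+$ such that $x=\sum_ih_i(x)\cdot x^i$, with only finitely many $h_i(x)\ne0$ for each $x$. If $x\in P'$ and $x_n=a_nv_n$ for $n>N$, then comparing coordinates gives $h_i(x)=ah_i(\bQ^N\cdot v)$. So only finitely many $h_i$ are non-zero, and $\|h_i(x)\|_\infty\le C\|x\|$ for some $C$.

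By Proposition 1.4(i), choose $y^i\in Y$ close to $\ov\psi(x^i)$ with $\tau(y^i)=\va(x^i)$. Then $x\mapsto\sum_ih_i(x)\cdot y^i$ lifts $\va$ on $P'$. By Proposition 1.1, it is as close to $\ov\psi|_{P'}$ as we wish. $\Box$

\head{5. The proof of Theorem V}

We use Bartoszy\'nski's two characterizations of $\add$; see \cite{ba}, \cite[\S2.3]{bj} and \cite[\S5]{bl}.

\smallskip
(B1) Let $D$ be countable and let $k_n\to\infty$ be positive integers. For any family of fewer than $\add$ functions $h:\N\to D$ there are sets $S(n)\subseteq D$, with at most $k_n$ elements, such that each $h$ in the family satisfies $h(n)\in S(n)$ for all large $n$.

\smallskip
(B2) There is a family of $\add$ non-negative summable sequences such that no summable sequence eventually dominates each of them.

\smallskip
Let $Y\in\cG$ and $f:=f_Y$. Call a sequence $\xi\ge0$ supported in $M_Y$ {\it small} if $f(\bQ^N\xi)\to0$. The next statement is a sequence-space version of a known property of analytic P-ideals (cf.~\cite{to}).

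\st{Proposition 5.1}{Given fewer than $\add$ small sequences, there is a small $\eta$ that eventually dominates each of them.}

\pf Let $D$ be the set of finite non-negative rational sequences supported in $M_Y$. For each given $\xi$, choose $N_1<N_2<\dots$ with $f(\bQ^{N_k}\xi)<4^{-k}$. Then choose $h_\xi(k)\in D$ that dominates $\xi$ on $(N_k,N_{k+1}]$ and has $f(h_\xi(k))<4^{-k}$.

Apply (B1) to obtain sets $S(k)$ with at most $2^k$ elements. Remove from $S(k)$ every $d$ with $f(d)\ge4^{-k}$. Then $\eta:=\sum_k\sum_{d\in S(k)}d$ eventually dominates each $\xi$. It is small by countable subadditivity. $\Box$

\medskip
By replacing finitely many terms of $\eta$ with 0, we can also make $f(\eta)$ arbitrarily small.

\medskip
{\bf The positive assertions in (i) and (ii).} Let ${\rm card}\,\Gamma<\add$. Take a coisometry $\tau:Y\to X$ in $\cG$, a bounded morphism $\va:F(\Gamma,s)\to X$ and $\de>0$. Assume that $Y$ is essential or that $s\in c_0$; this covers both cases. Put $\omega_n:=\|\va_n\|$. Applying (1) to the images of finite sequences $x$ with $|x|\le s$, we get $f(s\omega)\le\|\va\|$.

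Choose preimages $y^\gamma$ of $\va(e_\gamma)$ of norm at most $(1+\de)\|\va\|$. By our assumption the sequences $s|y^\gamma|$ are small. So each is eventually dominated by a single $\eta$ with $f(\eta)<\de$. At the finitely many exceptional indices $n$, replace $y^\gamma_n$ by a $\de$-lift of its image, unless it already is one. This does not increase $\|y^\gamma\|$, and now
$$
s|y^\gamma|\le(1+\de)s\omega+\eta\qquad(\gamma\in\Gamma).
$$

Define a lifting by $\psi(ae_\gamma):=a\cdot y^\gamma$. By Proposition 1.1, $\|\psi(ae_\gamma)\|\le(1+\de)\|\va\|$ when $\|a\|_\infty\le1$. If $|x|\le s$, then $|\psi(x)|\le(1+\de)s\omega+\eta$. Moreover $\psi(x)\in Y_\es$: when $s\in c_0$, this holds because the coefficients of $x$ lie in $A$. So $\|\psi(x)\|=f(|\psi(x)|)\le(1+\de)\|\va\|+\de$. The same bound follows for $\|\psi\|$.

\medskip
{\bf The negative assertion in (i).} Let ${\rm card}\,\Gamma\ge\add$. Index the family in (B2) as $\xi^\gamma$, $\gamma\in\Gamma$, allowing repetitions. Put $\va(x):=(2^{-n}x_n)_n$, and let $X$ be the range of $\va$ in the $l_1$-sum of copies of $l_1^0(\Gamma)$.

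In the $l_1$-sum of copies of $l_1^0(\Gamma)\oplus_1\C$, let $Y$ be the submodule generated by the finite sequences and the elements $y^\gamma:=(2^{-n}e_\gamma,\xi^\gamma_n)_n$. Taking first components gives a coisometry $Y\to X$ in $\cH$. Every preimage of $\va(e_\gamma)$ eventually coincides with $y^\gamma$.

So a bounded lifting $\psi$ would satisfy $\|\psi_n\|\ge\xi^\gamma_n$ eventually, for each $\gamma$. But $\sum_n\|\psi_n\|\le\|\psi\|$, contrary to (B2).

\medskip
{\bf The negative assertion in (ii).} Let ${\rm card}\,\Gamma\ge2^{\aleph_0}$. Let $X$ be the module of convergent $l_1(\Gamma)$-valued sequences on the odd numbers, with the uniform norm. Let $\va:F(\Gamma,\sigma)\to X$ be the restriction map. Let $Z$ be the Banach module of scalar sequences on the even numbers with norm $\sup_k\sum_{n\in I_k}|z_n|<\infty$.

Index by $\Gamma$ all sets $T_\gamma$ that consist of one point from each $I_k$. Define a contraction $J:l_1(\Gamma)\to Z$ by $J(e_\gamma):=1_{T_\gamma}$. The module
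$$
Y:=\{(v,z)\in X\oplus_\infty Z:\ z-J(\lim v)\in c_0\}
$$
belongs to $\ov\cG$ and projects coisometrically onto $X$.

Suppose that $\va$ has a bounded lifting $\psi$. Looking at $\psi(e_\gamma)$, we see that $\liminf_{n\in T_\gamma}\|\psi_n\|\ge1$ for every $\gamma$. On the other hand, $2^{-k}\sum_{n\in I_k}\|\psi_n\|\le\|\psi\|$. So each $I_k$ contains a point $n$ with $\|\psi_n\|\le2^{-k}\|\psi\|$. These points form one of the sets $T_\gamma$, a contradiction.

\medskip
{\bf The positive assertion in (iii).} Let ${\rm card}\,\Sigma<\add$. Take a coisometry $\tau:Y\to X$ in $\ov\cH$, a bounded morphism $\va:R(\Sigma)\to X$ and $\de>0$. As before, $\omega_n:=\|\va_n\|$ satisfies $f(\omega)\le\|\va\|$.

For $h\in\Sigma$ the sequence $|\va(h)|$ is small, since it is dominated by $|y|$ for a preimage $y$. Take $\eta$ for these sequences from Proposition 5.1. Choose $N_1<N_2<\dots$ with $f(\bQ^{N_i}\eta)<2^{-i}$, and put $(k_n):=1+\sum_i\bQ^{N_i}$. Then $k_n\to\infty$ and $\eta':=(k_n\eta_n)_n$ is small. After replacing finitely many $\eta_n$ by 0, we have $f(\eta')<\de$.

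By (B1) there are sets $S(n)$ of at most $k_n$ edges of $G_n$ such that, for each $h\in\Sigma$, the $n$-th edge of $h$ lies in $S(n)$ for all large $n$. This remains true after removing from $S(n)$ all edges $\nu\mu$ with $\|\va_n(e_\nu-e_\mu)\|>\eta_n$.

Choose a root in each component of the graph $(\Lambda_n,S(n))$. If $r$ is the root of the component of $\nu$, then $\|\va_n(e_\nu-e_r)\|\le\eta'_n$. Define $\psi_n(e_\nu)$ as a fixed $\de$-lift of $\va_n(e_r)$ plus a $\de$-lift of $\va_n(e_\nu-e_r)$. Then $\|\psi_n\|\le(1+\de)(\omega_n+\eta'_n)$. Also, for each $h\in\Sigma$ we have $\|\psi_n(h_n)\|\le2(1+\de)\eta'_n$ eventually.

Hence $\sum_n\psi_n(x_n)$ converges in $Y$ for all $x$ in the span of $\Sigma$ and the finite sequences. The sum has norm at most $(1+\de)(\|\va\|+\de)\|x\|$. Extension by continuity gives the required lifting.

\medskip
{\bf The negative assertion in (iii).} We use the $l_1$ Poincar\'e inequality for expanders (see, e.g.,~\cite{ma}). It provides a constant $C$, independent of $n$, with the following property. For any map of $\Lambda_n$ into an $l_1$-space, the average distance between the images of two vertices is at most $C$ times the average over adjacent pairs.

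Let $d$ be the graph distance. Since the degree is bounded, we can choose $r_n\to\infty$ so that, for large $n$, at least half of all pairs in $\Lambda_n$ have $d(\nu,\mu)\ge r_n$. Define contractions $\va_n:l_1(\Lambda_n)\to l_\infty(\Lambda_n)$ by
$$
\va_n(e_\nu):=(1-d(\nu,\cdot)/r_n)_+.
$$
Then $\|\va_n(e_\nu-e_\mu)\|$ is at most $1/r_n$ on edges, and at least 1 when $d(\nu,\mu)\ge r_n$. So the $\va_n$ define a contractive morphism $\va$ from $R(\Sigma)$ to the $c_0$-sum $X$ of the spaces $l_\infty(\Lambda_n)$.

Represent $X$ as a coisometric image of a $c_0$-sum of $l_1$-spaces, and suppose that $\psi$ lifts $\va$. Since $\Sigma$ contains all selectors, it contains one that maximizes $\|\psi_n(e_\nu-e_\mu)\|$ over the edges for every $n$. So these maxima tend to 0. By the Poincar\'e inequality, the average of $\|\psi_n(e_\nu-e_\mu)\|$ over all pairs tends to 0. But it is at least the corresponding average for $\va_n$, which is at least $1/2$ for large $n$. This contradiction completes the proof. $\Box$

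\end{document}
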